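\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}_0}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathrm{He}}

\title{Sparsity testing in the Gaussian vector model with unknown variance:\\ the minimax rate for all sparsities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $Y\sim\cN(\theta,\sigma^2I_n)$ and test $\|\theta\|_0\le k_0$ against $(k_0+\Delta)$-sparse alternatives. Carpentier and Verzelen found the minimax separation distance for known $\sigma$, and for unknown $\sigma$ when $k_0\le n^{1-\xi}$ and $\Delta\le cn$. We determine it, up to constants, for all $k_0$ and $\Delta$. We do so for every interval of possible noise levels, and also when no bound on $\sigma$ is available. The rate has infinitely many phase transitions, located by the central weights of the Gauss--Hermite rules. A single estimator of $\|\theta\|_0$ attains all the rates at once.
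\end{abstract}

\section{Introduction}

Much of high-dimensional statistics assumes a sparse parameter, and one would like the data to confirm or refute this assumption. The basic setting for the question is the Gaussian vector model
\[
Y_i=\theta_i+\sigma Z_i,\qquad i=1,\dots,n,
\]
with independent standard normal $Z_i$. Carpentier and Verzelen \cite{CV} showed how well the number $\|\theta\|_0$ of non-zero means can be tested and estimated when $\sigma$ is known. An unknown $\sigma$ changes the problem, because many small means resemble extra noise. Their results for that case cover part of the range of sparsities. This paper treats the whole range.

\subsection{Separation distances}

Let $\B[k]=\{\theta:\|\theta\|_0\le k\}$, and let $d$ be the Euclidean distance. Fix integers $0\le k_0<n$ and $1\le\Delta\le n-k_0$, and numbers $0<\sigma_-\le\sigma_+$. For $\sigma\in[\sigma_-,\sigma_+]$, we test
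\begin{equation}\label{eq:pb}
\theta\in\B[k_0]\qquad\text{against}\qquad\theta\in\B[k_0+\Delta],\quad d(\theta,\B[k_0])\ge\rho .
\end{equation}
The risk of a test is its largest type I error probability plus its largest type II error probability, both taken over $\theta$ and $\sigma$. The minimax separation distance $\rho^*_{\gamma,\mathrm{var}}[k_0,\Delta]$ is the infimum of those $\rho$ for which some test has risk at most $\gamma$. Known variance is the case $\sigma_-=\sigma_+$.

We also consider the problem in which $\sigma$ ranges over $(0,\infty)$ and the separation in \eqref{eq:pb} is replaced by $d(\theta,\B[k_0])\ge\rho\sigma$. Its minimax separation distance is written $\rho^*_{\gamma,\mathrm{free}}[k_0,\Delta]$.

\subsection{Our contribution}

\begin{enumerate}
\item[(i)] We find the order of $\rho^*_{\gamma,\mathrm{var}}[k_0,\Delta]$ for all $n,k_0,\Delta,\sigma_-,\sigma_+$, with constants depending only on $\gamma$. The known and unknown variance rates of \cite{CV} are special cases of one formula.
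\item[(ii)] We find the order of $\rho^*_{\gamma,\mathrm{free}}[k_0,\Delta]$, again for all $n,k_0,\Delta$.
\item[(iii)] We construct a sparsity estimator for unknown variance. The tests derived from it are minimax for all $(k_0,\Delta)$ simultaneously.
\end{enumerate}

\subsection{Related literature}

\paragraph{Sparsity testing.} For known $\sigma$, the case $k_0=0$ is classical \cite{Bar,DJ}, and \cite{CV} settles every $k_0$. For unknown $\sigma$, Table 2 of \cite{CV} gives the rate when $k_0\le n^{1-\xi}$ and $\Delta\le cn$, with a fixed interval $[\sigma_-,\sigma_+]$ and a small constant $c$. For $k_0=0$, Propositions 4 and 5 of \cite{CV} show that the squared rate is $n^{3/4}$ when $\Delta/n$ is fixed below $1/3$, and at least $n^{5/6}$ above $1/3$. We know of no later work that closes these gaps.

\paragraph{Estimation of the noise level.} Methods based on the empirical characteristic function go back to Jin \cite{Jin} and Cai and Jin \cite{CJ}. The minimax rate for estimating $\sigma^2$ under $k$-sparsity was found by Comminges, Collier, Ndaoud and Tsybakov \cite{CCNT} for $k\le cn$, and extended to $k<n/2$ by Kotekal and Gao \cite{KG}. We need to compare the noise levels of two vectors with different sparsities, either of which may be close to $n$.

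\paragraph{Techniques.} Priors with matching moments, built by duality, come from \cite{LNS,CL} and are used in \cite{CV}. Priors whose characteristic functions agree on an interval appear in \cite{CJ,CV,CCNT,KG}. Wu and Yang \cite{WY} use Gauss--Hermite quadrature for lower bounds in mixtures with unknown variance. Changing the last entry of a Jacobi matrix is a classical way to modify a quadrature \cite{Gol}, and the link between maximal atoms and orthogonal polynomials is classical too \cite{Akh}. Minimizing a complexity over a confidence region is an idea of Donoho \cite{Don}.

\subsection{Further description of the results}\label{sec:rates}

Put
\[
n_0=n-k_0,\quad n_1=n_0-\Delta,\quad w=\frac{n_0}{n_1},\quad \bar k=k_0\vee\sqrt n,\quad \eps=\frac{\bar k}{n},\quad L=\log\frac{e\bar k}{\sqrt n},\quad \ell=\log\Big(1+\frac{\bar k}{\Delta}\Big).
\]
Thus $n_0$ and $n_1$ are the numbers of zeros guaranteed by the null and by the alternative. Define
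\[
b_i=\binom{2i}{i}4^{-i},\qquad K_i=b_0+\dots+b_i=(2i+1)b_i=\prod_{l=1}^i\Big(1+\frac1{2l}\Big).
\]
The number $1/K_i$ is the central weight of the Gauss--Hermite rule with $2i+1$ nodes. When $n_1\ge1$, there are a unique integer $j\ge1$ and a unique $a\in(0,1]$ with $w=K_{j-1}+ab_j$. Set
\begin{equation}\label{eq:u}
u=\min\Big\{\eps^{\frac1{2j+1}},\ \max\Big[\eps^{\frac1{2j-1}},\ \Big(\frac{\eps a}{1-a}\Big)^{\frac1{2j}}\Big]\Big\},
\end{equation}
where $a/(1-a)=\infty$ if $a=1$. When $n_1=0$, we read $ju/(j+L)$ as $1$. For $D\in[0,1]$, let $R(D)=R_0+R_1(D)+R_2(D)$, where
\begin{align*}
R_0&=\Delta\,\ell\,\min(1,\ell/L)\ \text{ if }\Delta\le\bar k,\qquad R_0=\bar k/L\ \text{ if }\Delta>\bar k,\\
R_1(D)&=n_0\min\Big\{D,\ \frac{ju}{j+L}\Big\}\,\1\{\Delta\ge\bar k\wedge(n_0/2)\},\\
R_2(D)&=(\Delta\wedge k_0)\,D\log\Big(1+\frac{n^2}{n_0^2LD}\Big),\qquad R_2(0)=0.
\end{align*}
The function $R$ is non-decreasing. Our main result (Theorems \ref{thm:low} and \ref{thm:up}) is that, for $\gamma\le1/4$,
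\begin{equation}\label{eq:main}
\rho^{*2}_{\gamma,\mathrm{var}}[k_0,\Delta]\asymp_\gamma\sigma_+^2\,R\big(1-\sigma_-^2/\sigma_+^2\big).
\end{equation}
The term $R_0$ is the known variance rate. The term $R_1$ arises because the null can explain part of the signal as noise. The term $R_2$ arises because the null can explain part of the noise as signal. Table \ref{tab} lists the main regimes.

\begin{table}[ht]
\centering
\caption{Order of $\rho^{*2}_{\gamma,\mathrm{var}}/\sigma_+^2$ for a fixed ratio $\sigma_+/\sigma_->1$. In rows 3 and 4, $j$ is fixed.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
$k_0$&$\Delta$&rate\\\hline\hline
$k_0\le n/2$&$\Delta\le\bar k\wedge(n_0/4)$&$R_0$\\
&$\bar k\le\Delta\le n_0/4$&$\sqrt{\bar k\Delta}/L$\\
&$w$ fixed in $(K_{j-1},K_j)$&$n\eps^{1/(2j)}/L$\\
&$w=K_j$&$n\eps^{1/(2j+1)}/L$\\
&$w^2\ge\log n$&$n$\\\hline
$k_0>n/2$&any&$\Delta\Big[\frac{\ell^2}{\log n}+\min\big(1,\frac{w^2}{\log n}\big)+\log\big(1+\frac{n^2}{n_0^2\log n}\big)\Big]$
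\end{tabular}
\end{table}

\paragraph{Phase transitions.} For $k_0=0$, the exponent changes each time $\Delta/n$ crosses one of the values $1-1/K_j=\frac13,\frac7{15},\frac{19}{35},\dots$ The squared rate is $n^{3/4}$ below $\frac13$, then $n^{5/6}$ at $\frac13$, then $n^{7/8}$ up to $\frac7{15}$, then $n^{9/10}$ at $\frac7{15}$, and so on. So the bound $n^{5/6}$ of \cite{CV} is not sharp for any fixed $\Delta/n>1/3$. Formula \eqref{eq:u} also describes the critical windows.

\paragraph{Large null hypotheses.} The first two rows of Table \ref{tab} remove the condition $k_0\le n^{1-\xi}$. For $k_0$ close to $n$, an unknown variance is costly even when $\Delta\ll k_0$. For example, take $n_0\asymp n/\log n$ and $\Delta=n_0/2$. The squared rate is $\Delta(\log\log n)^2/\log n$ for known $\sigma$, and $\Delta\log\log n$ for unknown $\sigma$.

\subsection{Notation and organization}

We write $|\theta_{(1)}|\ge\dots\ge|\theta_{(n)}|$ for the ordered entries, $Z$ for a standard normal variable, and $x_\pm$ for the positive and negative parts of $x$. A number is dyadic if it is an integer power of $2$. The letters $c,C$ denote positive constants that may change from line to line.

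Section \ref{sec:int} treats \eqref{eq:pb}. Section \ref{sec:free} removes the bounds on $\sigma$, and Section \ref{sec:est} deals with estimation. The proofs are in the appendices.

\section{Sparsity testing when $\sigma$ lies in an interval}\label{sec:int}

In this section $D=1-\sigma_-^2/\sigma_+^2$.

\subsection{Minimax lower bound}

\begin{thm}\label{thm:low}
There is a numerical constant $c>0$ such that, for all $\gamma\le1/4$ and all $n,k_0,\Delta,\sigma_-,\sigma_+$,
\[
\rho^{*2}_{\gamma,\mathrm{var}}[k_0,\Delta]\ge c\,\sigma_+^2R(D).
\]
\end{thm}

The bound $c\sigma_+^2R_0$ is Theorem 1 of \cite{CV}, which holds for known variance, all $(k_0,\Delta)$ and $\gamma\le1/2$. For $R_1$, we replace part of the noise by a quadrature with an atom of mass at least $1/w$ at zero. The $k_0$ free coordinates of the null then correct the unmatched moments. For $R_2$, we extract an atom at zero from a smooth density without changing its low frequencies.

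\subsection{Minimax upper bound}

We use a single confidence region for $(\theta,\sigma)$. Define
\[
\varphi_n(t)=\frac1n\sum_i\cos(tY_i),\qquad N_t=\#\{i:|Y_i|\ge t\},\qquad W_s(t)=\sum_ie^{-Y_i^2/(2s^2)}\cos(tY_i/s).
\]
For a candidate $(\theta,\sigma)$, let $\xi_i=(Y_i-\theta_i)/\sigma$. Let $\E$ and $\mathrm{Var}$ refer to $\cN(\theta,\sigma^2I_n)$, and put $\Lambda_s=\E W_s(0)$. Given $A\ge4$, the region $\cC$ consists of the candidates satisfying the following conditions.
\begin{enumerate}
\item[(C1)] $\displaystyle\int_0^\infty|\varphi_n(t)-\E\varphi_n(t)|\,\frac{dt}{t(1+\sigma t)}\le\frac A{\sqrt n}$.
\item[(C2)] $|N_t-\E N_t|\le A(t/\sigma)\sqrt{\mathrm{Var}\,N_t}$ for all dyadic $t\ge\sigma$.
\item[(C3)] $\sum_ie^{\xi_i^2/4}\le An$.
\item[(C4)] $\sum_{i:\theta_i=0}\xi_i^2\le A(n-\|\theta\|_0)$.
\item[(C5)] $n-\E N_t\le A(n-N_t+1)$ for all $t>0$.
\item[(C6)] $|W_s(0)-\Lambda_s|+\int_0^\infty|W_s(t)-\E W_s(t)|e^{-t}dt\le A\Lambda_s^{3/4}$ for all dyadic $s\le\sigma$.
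\end{enumerate}
Conditions (C4)--(C6) are only needed in Section \ref{sec:free}.

\begin{lem}\label{lem:cover}
There is a numerical constant $c_*\ge4$ such that, for every $(\theta,\sigma)$, the region $\cC$ contains $(\theta,\sigma)$ with $\P_{\theta,\sigma}$-probability at least $1-c_*/A$.
\end{lem}

The core of the upper bound is a deterministic statement about two points of $\cC$.

\begin{prp}\label{prp:main}
Let $(\theta,\sigma)$ and $(\theta',\sigma')$ belong to $\cC$, with $\|\theta\|_0\le k_0+\Delta$ and $\|\theta'\|_0\le k_0$. Put $\bar\sigma=\sigma\vee\sigma'$ and $\underline\sigma=\sigma\wedge\sigma'$. Then
\[
d^2(\theta,\B[k_0])\le C_A\,\bar\sigma^2R\big(1-\underline\sigma^2/\bar\sigma^2\big).
\]
\end{prp}

For an interval $I\subset(0,\infty)$ and $\alpha\in(0,1)$, take $A=c_*/\alpha$ and define
\begin{equation}\label{eq:khat}
\widehat k_I=\min\{\|\theta'\|_0:(\theta',\sigma')\in\cC,\ \sigma'\in I\},
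\end{equation}
with $\widehat k_I=0$ if the set is empty. The events $\{\widehat k_I\le k\}$ are built from projections of Borel sets, so they are universally measurable.

\begin{thm}\label{thm:up}
Let $I=[\sigma_-,\sigma_+]$ and $\alpha=\gamma/2$. For all $n,k_0,\Delta$, the test $\1\{\widehat k_I>k_0\}$ has risk at most $\gamma$ in \eqref{eq:pb} whenever $\rho^2\ge C_\gamma\sigma_+^2R(D)$.
\end{thm}

Indeed, suppose that the true parameter lies in $\cC$. Under the null, $\widehat k_I\le k_0$. Under the alternative, $\widehat k_I\le k_0$ would contradict Proposition \ref{prp:main}. Theorems \ref{thm:low} and \ref{thm:up} together give \eqref{eq:main}.

\section{Sparsity testing with completely unknown variance}\label{sec:free}

Without bounds on $\sigma$, the null may use a noise level far above the true one. This adds one term. For $n_1\ge1$, set
\[
\omega=\frac{w^2}{\log(en_1)},\qquad R_3=\Delta\,\omega\,\1\{\omega\ge1\},\qquad R_{\mathrm{free}}=R(1)+R_3 .
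\]
For $n_1=0$, set $R_{\mathrm{free}}=\infty$.

\begin{thm}\label{thm:free}
For $\gamma\le1/4$ and all $n,k_0,\Delta$, we have $cR_{\mathrm{free}}\le\rho^{*2}_{\gamma,\mathrm{free}}[k_0,\Delta]\le C_\gamma R_{\mathrm{free}}$. The upper bound is attained by $\1\{\widehat k_{(0,\infty)}>k_0\}$ with $\alpha=\gamma/2$.
\end{thm}

So prior bounds on $\sigma$, with a fixed ratio larger than one, can improve the rate only when $w^2$ exceeds $\log(en_1)$. The upper bound follows as before from the next result.

\begin{prp}\label{prp:free}
Under the assumptions of Proposition \ref{prp:main}, $d^2(\theta,\B[k_0])\le C_A\,\sigma^2R_{\mathrm{free}}$.
\end{prp}

\section{Sparsity estimation}\label{sec:est}

The estimator \eqref{eq:khat} depends on neither $k_0$ nor $\Delta$. Lemma \ref{lem:cover} and Propositions \ref{prp:main} and \ref{prp:free} therefore give an unknown variance counterpart of the $\ell_2$ guarantee in \cite[Theorem 2]{CV}.

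\begin{thm}\label{thm:est}
Let $I=[\sigma_-,\sigma_+]$ or $I=(0,\infty)$, and let $\theta\in\mathbb R^n$ and $\sigma\in I$. With probability at least $1-\alpha$, we have $\widehat k_I\le\|\theta\|_0$ and, for every $k$ with $\widehat k_I\le k<\|\theta\|_0$,
\[
d^2(\theta,\B[k])\le C_\alpha\begin{cases}\sigma_+^2R(1-\sigma_-^2/\sigma_+^2)&\text{if }I=[\sigma_-,\sigma_+],\\ \sigma^2R_{\mathrm{free}}&\text{if }I=(0,\infty).\end{cases}
\]
The rates are evaluated at $k_0=k$ and $\Delta=\|\theta\|_0-k$.
\end{thm}

Any estimator $\tilde k$ defines tests $\1\{\tilde k>k_0\}$. Hence, for $\alpha\le1/8$, the lower bounds show that this guarantee is optimal up to constants at every $(k_0,\Delta)$.

\section{Discussion}

The results give the order of the separation distances, not their exact asymptotic constants. The estimator \eqref{eq:khat} is defined by a search over $\cC$, and we make no claim about its computational cost. The proofs rely on Gaussian noise throughout, so the questions about other noise distributions raised in \cite{CV} are not addressed.

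\begin{thebibliography}{99}\small
\bibitem{Akh} N. I. Akhiezer. \emph{The Classical Moment Problem}. Hafner, 1965.
\bibitem{Bar} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8, 2002.
\bibitem{CJ} T. T. Cai and J. Jin. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} 38, 2010.
\bibitem{CL} T. T. Cai and M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 2011.
\bibitem{CV} A. Carpentier and N. Verzelen. Adaptive estimation of the sparsity in the Gaussian vector model. \emph{Ann. Statist.} 47, 2019. Numbering follows arXiv:1703.00167.
\bibitem{CCNT} L. Comminges, O. Collier, M. Ndaoud and A. B. Tsybakov. Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} 49, 2021.
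\bibitem{Don} D. Donoho. One-sided inference about functionals of a density. \emph{Ann. Statist.} 16, 1988.
\bibitem{DJ} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 2004.
\bibitem{Gol} G. H. Golub. Some modified matrix eigenvalue problems. \emph{SIAM Rev.} 15, 1973.
\bibitem{Jin} J. Jin. Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{J. R. Stat. Soc. B} 70, 2008.
\bibitem{KB} R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica} 34, 1980.
\bibitem{KG} S. Kotekal and C. Gao. Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.
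\bibitem{Nat} I. P. Natanson. \emph{Constructive Function Theory}, Vol. I. Ungar, 1964.
\bibitem{Sim} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle}, Part 1. AMS, 2005.
\bibitem{WY} Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 2020.
\end{thebibliography}

\appendix

\section{Elementary facts about the rates}\label{app:facts}

The following consequences of the definitions are used throughout.
\begin{itemize}
\item The product formula gives $i+1\le K_i^2\le2i+1$, so $j<w^2\le3j$. Also $\eps\le u\le1$ and $e^L/\sqrt n=e\eps$.
\item We have $R_0\ge c(\Delta\wedge\bar k)/L$. If $\Delta\ge\bar k/2$, then $R_0\asymp\bar k/L$.
\item If $k_0>n/2$ and $n\ge4$, then $L\asymp\log n$ and $\ell\asymp\log(2n/\Delta)\ge\log(2n/n_0)$. Moreover
\[
R_0\asymp\Delta\ell^2/L,\qquad R_1(D)\asymp n_0\min(D,w^2/L)\1\{w\ge2\}.
\]
\item If $n_0\le n^{0.95}$ and $n$ is large, then $R_0\asymp\Delta\log n$.
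\end{itemize}
We also use that $\sum_{q\le s}\log^p(x/q)\le Cs\log^p(x/s)$ for $x\ge2s$ and $p=1,2$.

\section{Proofs of the lower bounds}

All constants in this appendix are numerical. Each construction consists of two priors on $\theta$, with noise levels $\sigma_0$ and $\sigma_1$. Suppose that they give masses $p_0$ and $p_1$ to their hypotheses, and that the two laws of $Y$ are within total variation $0.1$. Then every test has risk at least $p_0+p_1-1.1$. We always obtain $p_0+p_1\ge1.45$, so the risk exceeds $1/4$.

Two devices recur. First, a binomial variable is at least $k$ with probability at least $1/2$ whenever the integer $k$ does not exceed its mean \cite{KB}. Second, suppose $\sigma_0^2=\sigma_1^2+\tau^2$. A \emph{padding} coordinate equals $\theta_*$ under the null and is $\cN(\theta_*,\tau^2)$ under the alternative. It gives the same law of $Y_i$ in both cases. By taking $\theta_*$ large, all padding coordinates exceed any given level with probability $0.99$.

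\subsection{A quadrature with a prescribed atom}

Let $\He_k$ be the monic Hermite polynomials, so that $\E\He_k^2(Z)=k!$. Put $g_i=\E Z^{2i}=(2i)!/(2^ii!)$.

\begin{lem}\label{lem:quad}
Let $J\ge1$ and $\kappa\ge1$. There is a symmetric, finitely supported probability measure $\nu$ with $\nu(\{0\})=(K_{J-1}+b_J/\kappa)^{-1}$ that has the moments of $Z$ up to order $4J-1$. The numbers $h_k=\int\He_k\,d\nu$ vanish for odd $k$, and for $i\ge1$,
\[
|h_{2i}|\le2^ig_i\beta_i,\qquad\text{where}\quad\beta_i=\begin{cases}0&i<2J,\\\kappa-1&i=2J,\\\kappa^{i-2J+1}&i>2J.\end{cases}
\]
\end{lem}

\begin{proof}
Take the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{2J-1},\sqrt{2J\kappa}$. Let $\nu$ be its spectral measure at the first basis vector. The kernel is spanned by a vector with squared entries $b_0,0,b_1,0,\dots,b_{J-1},0,b_J/\kappa$. This gives the atom.

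The $2i$-th moment of $\nu$ is a sum over Dyck paths of length $2i$ and height at most $2J$. An up-step to level $l$ has weight $l$, multiplied by $\kappa$ if $l=2J$. The Gaussian moment $g_i$ is the same sum with $\kappa=1$ and no height restriction. A path that reaches level $2J$ has $i\ge2J$, and makes at most $i-2J+1$ up-steps to that level. For $i=2J$, no path goes higher. Hence the two moments differ by at most $g_i\beta_i$.

Finally, $\He_{2i}(x)=\sum_l(-1)^{i-l}\binom{2i}{2l}g_{i-l}x^{2l}$ and $\binom{2i}{2l}g_lg_{i-l}=g_i\binom il$. Since $\beta_l$ is non-decreasing, the bound follows.
\end{proof}

Let $\nu_\tau$ be $\nu$ dilated by $\tau<1$. The integral of $\He_k$ against $\nu_\tau*\cN(0,1-\tau^2)$ is $\tau^kh_k$. Since $g_i^2\le(2i)!$, we have for every $N\ge0$
\begin{equation}\label{eq:tail}
\Big(\sum_{k>N}\frac{\tau^{2k}h_k^2}{k!}\Big)^{1/2}\le\sum_{2i>N}\beta_i(2\tau^2)^i .
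\end{equation}

\subsection{Proof of Theorem \ref{thm:low}}

Take $\sigma_+=1$. By \cite[Theorem 1]{CV}, it suffices to treat $R_1$ and $R_2$. We may discard any case in which the term considered is at most $CR_0$. In particular, we assume that $n$ is large and $D>0$.

\subsubsection*{The term $R_1$}

Assume $\Delta\ge\bar k\wedge(n_0/2)$, which gives $\eps n_0\le2\Delta$. If $n_0\le n^{0.9}$, then $R_1\le2\Delta\le CR_0$. If $j=1$ and $u=\eps$, then $\Delta\le n_0/3$, so $\Delta\ge\bar k$ and $R_1\le\bar k/L\le CR_0$. We exclude both cases. Put
\[
\tau^2=c_0\min\{D,\,ju/(j+L)\},\qquad\sigma_0^2=1,\qquad\sigma_1^2=1-\tau^2,
\]
where $c_0$ is a small constant. We first suppose $n_1\ge1$.

\paragraph{Step 1. Choice of the quadrature.} If $u=\eps^{1/(2j-1)}$, take $J=j-1$ and $\kappa=1$. Otherwise take $J=j$ and $\kappa=1/a$. In the latter case, \eqref{eq:u} gives
\[
(\kappa-1)u^{2j}\le\eps,\qquad u^{2j+1}\le\eps,\qquad(\kappa-1)u\le\eps u^{1-2j}\le1 .
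\]
So in both cases $\nu(\{0\})\ge1/w$, $J\ge j/2$, and
\[
(\kappa-1)u^{2J}\le\eps,\qquad\kappa u\le2,\qquad\kappa^2u^{2J+1}\le4\eps .
\]
It follows that
\begin{equation}\label{eq:beta}
\sum_i\beta_iy^i\le9(y/u)^2\eps\qquad\text{for }0\le y\le u/4 .
\end{equation}

\paragraph{Step 2. Correction of the moments.} If $k_0\le\sqrt n$, set $N=0$, $k'=0$ and $\varrho=0$, and go to Step 3. Otherwise set $N=\lceil3L\rceil$, $M^2=N/(2e)$ and $k'=\lfloor\eps n_0/100\rfloor$. Then $\eps n_0/200\le k'\le k_0\wedge(\Delta/50)$.

On polynomials of degree at most $N$, consider the linear form that sends $1$ to $0$ and $x^k$ to $\tau^kh_k$. By V.~Markov's coefficient inequality \cite{Nat}, such a polynomial satisfies $|P^{(k)}(0)|\le(N/M)^k\sup_{[-M,M]}|P|$. The norm of the form is thus at most
\[
\sum_{i\ge2J}\frac{\beta_i}{i!}\Big(\frac{\tau N}M\Big)^{2i}\le\sum_i\beta_i\Big(\frac{e\tau^2N^2}{2JM^2}\Big)^i\le\sum_i\beta_i(60c_0u)^i\le Cc_0^2\eps .
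\]
By the Hahn--Banach and Riesz theorems, the form is represented by a signed measure $\varrho$ on $[-M,M]$ with $\|\varrho\|\le Cc_0^2\eps$.

\paragraph{Step 3. The priors.} The parts $\varrho_+$ and $\varrho_-$ have the same mass $\zeta\le Cc_0^2\eps$. Define
\[
\mu_0=\frac{\delta_0+\varrho_+}{1+\zeta},\qquad\mu_1=\frac{\nu_\tau+\varrho_-*\cN(0,\tau^2)}{1+\zeta}.
\]
Draw $n'=n_0+k'$ coordinates independently from $\mu_0$ or from $\mu_1$, and pad the other $k_0-k'$.

Let $f_i$ be the density of $\mu_i*\cN(0,\sigma_i^2)$, and let $\phi$ be the standard normal density. Then $f_0\ge\phi/(1+\zeta)$. For $k\ge1$, the integral of $\He_k$ against $(1+\zeta)(f_1-f_0)$ is $\tau^kh_k-\int x^kd\varrho$. This vanishes for $k\le N$. Also $\sum_{k>N}M^{2k}/k!\le2^{-N}$. By Parseval's identity, \eqref{eq:tail} and \eqref{eq:beta},
\[
\int\frac{(f_1-f_0)^2}{f_0}\le2\cdot2^{-N}\Big[\Big(\sum_i\beta_i(4\tau^2)^i\Big)^2+\|\varrho\|^2\Big]\le Cc_0^4\,2^{-N}\eps^2\le\frac{Cc_0^4}n .
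\]
For small $c_0$, the two laws of $Y$ are therefore within total variation $0.1$.

\paragraph{Step 4. Support of the priors.} For small $c_0$ we have $n'\zeta\le k'/100$, and hence $n'/(1+\zeta)\ge n_0$. By Markov's inequality, $p_0\ge0.99$. Under $\mu_1$, the mean number of zeros is at least $n_0/w=n_1$. So $\|\theta\|_0\le k_0+\Delta$ with probability at least $1/2$.

There is a number $p\ge\Delta/(12n_0)$ such that $\nu\{x^2\ge1/(24p)\}\ge p$. For $J\ge2$, take $p=1/12$ and apply the Paley--Zygmund inequality. For $J=1$, $\nu$ has total mass $p$ on $\pm p^{-1/2}$, where $p=\Delta/n_0$ if $j=1$ and $p=1/3$ if $j=2$.

Since $n_0p$ is large, with probability $0.99$ at least $n_0p/2$ of the $n'$ coordinates satisfy $\theta_i^2\ge\tau^2/(24p)$. As $k'\le n_0p/4$, we then have $d^2(\theta,\B[k_0])\ge n_0\tau^2/96\ge cR_1$, provided the padding coordinates are large. Thus $p_1\ge0.48$.

If $n_1=0$, take $\nu=\cN(0,1)$, $\varrho=0$ and $k'=0$. The two laws of $Y$ coincide, and Step 4 applies with $p=1/12$.

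\subsubsection*{The term $R_2$}

If $k_0\le n/2$, then $R_2\le4(\Delta\wedge k_0)/L\le CR_0$. So let $k_0>n/2$. Put $z=n_0/n$, $T=4\sqrt{\log n}$ and $\tau^2=\min\{D/2,\,c_0^2/(zT)^2\}$, with $c_0$ small. Then
\[
R_2\le C\Delta\tau^2\log\big(1+(z\tau T)^{-2}\big).
\]
The right side increases with $\tau$, and it is at most $C\Delta\ell/L\le CR_0$ when $\tau T\le1$. Assume therefore that $\tau T>1$. Take $\sigma_1=1$ and $\sigma_0^2=1-\tau^2$.

For $s\ge1$, let $\mu_1$ have density $\frac{s\tau}{2x^2}\1\{|x|\ge s\tau\}$, and let $f$ be the density of $\mu_1*\cN(0,\tau^2)$. Restricting the convolution integral to $[|x|+s\tau,\,|x|+(s+1)\tau]$ gives
\[
f(x)\ge c\,e^{-3s^2}\frac{\tau}{\tau^2+x^2}.
\]
Let $V(x)=(\cos Tx-\cos2Tx)/(\pi Tx^2)$. Its Fourier transform $\widehat V$ is $1/T$-Lipschitz, takes values in $[0,1]$, and equals $1$ on $[-T,T]$. Since $\tau T>1$, we have $|V(x)|\le CT\tau^2/(\tau^2+x^2)$. Hence $2z|V|\le f$ if $e^{3s^2}=c_1/(z\tau T)$ for a suitable constant $c_1$. For small $c_0$, this choice satisfies $s\ge1$ and $s^2\ge c\log(1+(z\tau T)^{-2})$. Thus
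\[
\mu_0=(f-2zV)\,dx+2z\,\delta_0
\]
is a probability measure.

Under the alternative, set $n_1$ coordinates to zero and draw the others from $\mu_1$. Under the null, draw these $n_1$ coordinates from $\cN(0,\tau^2)$ and the others from $\mu_0$. The alternative always has $d^2(\theta,\B[k_0])\ge\Delta s^2\tau^2\ge cR_2$, so $p_1=1$. Under the null, the mean number of zeros is $2z(n-n_1)\ge n_0$, so $p_0\ge1/2$.

The first $n_1$ observations have equal laws. For each of the others, the difference $G$ of the two densities has Fourier transform $2z(1-\widehat V(t))e^{-\sigma_0^2t^2/2}$, with $\sigma_0^2\ge1/2$. Therefore
\[
\|G\|_1\le C(\|\widehat G\|_2+\|\widehat G'\|_2)\le Ce^{-T^2/8}=Cn^{-2}.
\]
The total variation is at most $C/n$, which completes the proof.\qed

\subsection{Proof of the lower bound in Theorem \ref{thm:free}}

Theorem \ref{thm:low} with the interval $[1/2,1]$ gives the bound $cR(3/4)\ge c'R(1)$. It remains to treat $R_3$.

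Suppose first that $1\le\omega\le C$. We claim that $R(1)\ge c\Delta$, so that nothing more is needed. This is clear for bounded $n$. If $n_1<\sqrt n$, then $n_0\le n^{0.95}$ and $R_0\ge c\Delta$. If $n_1\ge\sqrt n$, then $j\ge c\log n$ and $u\ge n^{-1/(2j)}\ge c$, so $R_1(1)\ge cn_0$.

Now let $\omega$ be large. Take $\nu$ from Lemma \ref{lem:quad} with $\kappa=1$ and $J=\lceil3\log(en_1)\rceil$. Put $\zeta=K_J/w\le3/\sqrt\omega$ and $\tau=1/(2\zeta)$. The density of $\cN(0,\tau^2)$ is at least $\zeta$ times that of $\cN(0,1/4)$. So
\[
\mu_1=\cN(0,\tau^2)+\zeta\big[\nu_{1/2}-\cN(0,1/4)\big]
\]
is a probability measure, and its atom at zero is $1/w$. Take $\sigma_1=1$ and $\sigma_0^2=1+\tau^2$, and pad $k_0$ coordinates. The other $n_0$ are zero under the null and are drawn from $\mu_1$ under the alternative.

After rescaling, \eqref{eq:tail} with $1/5$ in place of $\tau^2$ bounds the total variation between $\nu_{1/2}*\cN(0,1)$ and $\cN(0,5/4)$ by $(2/5)^{2J}$. The laws of $Y$ are thus within $n_0\zeta(2/5)^{2J}=n_1K_J(2/5)^{2J}\le0.1$.

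The alternative has at least $n_1$ zeros with probability at least $1/2$. Moreover $\mu_1\{|x|\ge\tau/2\}\ge1/2$, and $n_0\ge\sqrt\omega$ is large. So with probability $0.98$ we have $d^2(\theta,\B[k_0])\ge n_0\tau^2/16\ge cR_3$. Hence $p_0=1$ and $p_1\ge0.48$.

If $n_1=0$, take $\mu_1=\cN(0,\tau^2)$ and let $\tau\to\infty$.\qed

\section{Proofs of the upper bounds}

\subsection{Proof of Lemma \ref{lem:cover}}

We show that each condition fails with probability at most $C/A$.

For (C1), use $\mathrm{Var}\,\varphi_n(t)\le\min(1,\sigma^2t^2)/n$ and Markov's inequality. For (C2), use Chebyshev's inequality and sum over $t$. Conditions (C3) and (C4) follow from Markov's inequality.

For (C5), consider the points $t$ at which $n-\E N_t=2^lA$, for $l\ge0$. At each of them, $n-N_t$ is below half its mean with probability at most $4/(2^lA)$. Outside these events, (C5) holds by monotonicity in $t$.

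For (C6), a Gaussian integral gives
\begin{equation}\label{eq:W}
\E W_s(t)=\exp\Big(-\frac{\sigma^2t^2}{2(s^2+\sigma^2)}\Big)\sum_i\frac{s\,e^{-\theta_i^2/(2(s^2+\sigma^2))}}{\sqrt{s^2+\sigma^2}}\cos\frac{ts\theta_i}{s^2+\sigma^2}.
\end{equation}
Hence $\Lambda_s\ge\sqrt{5/2}\,\Lambda_{s/2}$ for $s\le\sigma$. Also $\E|W_s(t)-\E W_s(t)|\le\min(2\Lambda_s,\Lambda_s^{1/2})$. The failure probability is therefore at most $\frac4A\sum_s\min(\Lambda_s^{1/4},\Lambda_s^{-1/4})\le C/A$.\qed

\subsection{Comparison of two points of the region}

From now on, $(\theta,\sigma)$ and $(\theta',\sigma')$ are as in Proposition \ref{prp:main}. Constants, and the meaning of ``$n$ large'', may depend on $A$. Primes refer to $(\theta',\sigma')$. We may rescale the data, since this only replaces the dyadic numbers by another geometric grid of ratio $2$. Put
\[
\delta=\sigma'^2-\sigma^2,\qquad x_q=|\theta_{(k_0+q)}|,\qquad d^2=d^2(\theta,\B[k_0])=\sum_{q\le\Delta}x_q^2 .
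\]
Let $X$ be a uniformly chosen $\theta_i$ with a random sign, and define $X'$ likewise from $\theta'$. With $Z$ independent of both, put
\[
U=X+\sqrt{\delta_-}\,Z,\qquad U'=X'+\sqrt{\delta_+}\,Z,\qquad\eta(T)=\frac{4A(1+\bar\sigma T)e^{\underline\sigma^2T^2/2}}{\sqrt n}.
\]
The expectations of $\varphi_n(t)$ under the two candidates are $e^{-\underline\sigma^2t^2/2}\E\cos tU$ and $e^{-\underline\sigma^2t^2/2}\E\cos tU'$. So (C1) gives
\begin{equation}\label{eq:L1}
\int_0^T|\E\cos tU-\E\cos tU'|\,dt\le T\eta(T)/2 .
\end{equation}
Suppose $f(x)=f_0+\int_{-T}^Tg(t)\cos(tx)\,dt$. We call $g$ the spectral density of $f$. Then
\begin{equation}\label{eq:comp}
|\E f(U)-\E f(U')|\le T\|g\|_\infty\,\eta(T).
\end{equation}
When $\bar\sigma=1$, we have $\eta(T)\le8Ae^{T^2}/\sqrt n$. In that case, for $T_n=\frac12\sqrt{\log n}$ and $n$ large, we also have $\eta(T_n)\le n^{-1/3}$.

The Fej\'er kernel $F_h(x)=\sin^2(hx/2)/(hx/2)^2$ has spectral density $h^{-1}(1-|t|/h)_+$. It satisfies
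\[
\int F_h=\frac{2\pi}h,\qquad0\le F_h(x)\le\min\Big(1,\frac4{h^2x^2}\Big),\qquad c\min(1,h^2x^2)\le1-F_h(x)\le\frac{h^2x^2}{12}.
\]
The spectral density of a product of Fej\'er kernels is a convolution of probability densities. It is thus bounded by the supremum of the density of any one factor. Applying \eqref{eq:comp} to $F_T$ gives
\begin{equation}\label{eq:fejer}
\frac{n_1}n\le\frac3{T\sqrt\delta}+\eta(T)\quad\text{if }\delta>0,\qquad\qquad\frac{n_0}n\le\frac3{T\sqrt{|\delta|}}+\eta(T)\quad\text{if }\delta<0 .
\end{equation}

\subsection{The difference between the two variances}

\begin{lem}\label{lem:var}
Suppose $\bar\sigma=1$, $k_0\le n/2$ and $n$ is large. Then $\delta_-\le C/\log n$ and $\delta_+\le Cju/(j+L)$.
\end{lem}

\begin{proof}
The first bound is \eqref{eq:fejer} with $T=T_n$. For the second, assume $n_1\ge1$ and $\delta=\tau^2>0$.

\paragraph{Step 1. A first bound.} We claim that $\delta\le Cj/(j+L)$. This is clear if $j\ge\log n$. Otherwise $n_1/n\ge1/(2w)\ge2\eta(T_n)$, and \eqref{eq:fejer} gives $\delta\le Cw^2/\log n\le Cj/(j+L)$.

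So we may assume $v:=Mu<1$, where $M$ is a large constant chosen below. We suppose that $\tau^2\ge12jv/(j+L)$ and derive a contradiction.

\paragraph{Step 2. Trigonometric polynomials.} Let $N=2j+1$ and $T^2=L+j$, so that $\eta(T)\le8Ae^{j+1}\eps$. Averaging \eqref{eq:L1} shows that some $h\in[T/(2N),T/N]$ satisfies
\[
\sum_{k=1}^N|\E\cos khU-\E\cos khU'|\le N^2\eta(T).
\]
Let $Q\ge0$ be a polynomial of degree at most $N$ in $\cos hx$. Its Fourier coefficients are bounded by $\|Q\|_\infty$. Hence
\[
\frac{n_1}nQ(0)\le\E Q(X)\le\frac{n_0}n\E Q(\tau Z)+\Big(\frac{k_0}n+2N^2\eta(T)\Big)\|Q\|_\infty .
\]
Since $n_0\ge n/2$, this gives
\begin{equation}\label{eq:Q}
Q(0)/w\le\E Q(\tau Z)+C^j\eps\|Q\|_\infty .
\end{equation}
Put $\lambda=h^2\tau^2$. Our assumption on $\tau$ gives $N\lambda\ge\tau^2T^2/(4N)\ge v$.

\paragraph{Step 3. Rogers--Szeg\H o polynomials.} Let $P_k$ be the orthonormal polynomials for the law of $e^{ih\tau Z}$, whose moments are $e^{-\lambda k^2/2}$. By \cite[Example 1.6.5]{Sim}, they have real coefficients and satisfy $P_0=1$ and
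\[
\sqrt{1-\alpha_k^2}\,P_{k+1}(z)=zP_k(z)-\alpha_kz^kP_k(1/z),\qquad\alpha_k=(-1)^ke^{-(k+1)\lambda/2}.
\]
Taking $z=1$ and using the concavity of $\tanh$, we get
\[
P_{2m}(1)^2=\prod_{i=1}^m\frac{\tanh((2i-1)\lambda/4)}{\tanh(2i\lambda/4)}\ge b_m,\qquad P_N(1)^2=P_{2j}(1)^2\tanh\frac{N\lambda}4\ge\frac{b_jv}5 .
\]
For $|z|=1$ and $k\le N$, the recursion also gives
\[
|P_k(z)|^2\le\prod_{i=1}^k\coth\frac{i\lambda}4\le\prod_{i=1}^k\frac{5N}{iv}\le e^{5N}v^{-k}.
\]
Apply \eqref{eq:Q} to $Q(x)=|\sum_{k\le N}c_kP_k(e^{ihx})|^2$ with real $c_k$. By the Cauchy--Schwarz inequality,
\[
\frac1w\Big(\sum_kc_kP_k(1)\Big)^2\le\sum_kc_k^2(1+y_k),\qquad y_k=B^j\eps v^{-k},
\]
where the constant $B$ does not depend on $M$. The choice $c_k=P_k(1)/(1+y_k)$ yields
\[
\sum_{k\le N}\frac{P_k(1)^2}{1+y_k}\le w=K_{j-1}+ab_j .
\]
Write $y=y_{2j}$. The even indices $k\le2j-2$ contribute at least $K_{j-1}(1-yv^2)$, and $K_{j-1}=2jb_j$. Keeping also $k=2j$ and $k=N$, we obtain
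\begin{equation}\label{eq:key}
a\ge\frac1{1+y}+\frac v{5(1+y/v)}-2jyv^2 .
\end{equation}

\paragraph{Step 4. Contradiction.} Choose $M\ge1$ so that $\kappa:=B/M\le1/60$. Then $(2j+1)\kappa^j\le1/20$.

If $u=\eps^{1/(2j+1)}$, then $y\le\kappa^jv$. So \eqref{eq:key} gives $a\ge1+v/10-(2j+1)y>1$, which is impossible.

Otherwise $a<1$, and $u$ equals the maximum in \eqref{eq:u}. Hence $yv\le\kappa^j$ and $ya\le\kappa^j(1-a)$. If $a\ge1/2$, then \eqref{eq:key} gives $1-a\le(2j+1)y\le(1-a)/10$, which is impossible. If $a<1/2$, it gives
\[
1\le(a+2jyv^2)(1+y)\le\tfrac12+\kappa^j+2j\kappa^j+2j\kappa^{2j}<1 .\qedhere
\]
\end{proof}

\subsection{The ordered entries of $\theta$}

In this subsection $\bar\sigma=1$. At least $q$ indices have $\theta_i'=0$ and $|\theta_i|\ge x_q$. For each of them, $|\xi_i|\vee|\xi'_i|\ge x_q/2$. So (C3) gives, for every $n$,
\begin{equation}\label{eq:crude}
x_q^2\le16\log(2An/q).
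\end{equation}
Define
\[
\tilde k=\bar k+n_0\min(1,L\delta_+)\le2n,\qquad m_q=\log(8+8\tilde k/q).
\]

\begin{lem}\label{lem:ord}
For $n$ large and $1\le q\le n_0$:
\begin{enumerate}
\item[(a)] $x_q^2\le Cm_q$;
\item[(b)] $x_q^2\le C\big[m_q^2/L+\delta_-m_q+\delta_+\min\{m_q,\log(2n_0/q)\}\big]$;
\item[(c)] $\sum_i\min(\theta_i^2,1/L)\le C(\bar k/L+n\delta_+)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(a)} If $\tilde k\ge n/4$ or $q\le n^{1/4}$, use \eqref{eq:crude}. Otherwise $k_0<n/4$ and $\delta_+<1/3$. By Lemma \ref{lem:var}, $\sigma$ and $\sigma'$ then lie in $[1/2,1]$. We use a higher criticism argument \cite{DJ,CV}.

Take a grid point $t\in[C_1\sqrt{m_q},2C_1\sqrt{m_q}]$ with $C_1$ large, and suppose that $x_q\ge2t$. Put $p=\P(\sigma|Z|\ge t)$ and $p'=\P(\sigma'|Z|\ge t)$. Both are at most $e^{-t^2/2}$. Differentiating in the variance gives $p'-p\le C\delta_+e^{-t^2/4}$.

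Under $(\theta',\sigma')$, the mean of $N_t$ is $k_0+n_0p'-H'$ for some $H'\ge0$, and its variance is at most $n_0p'+H'$. Since $2At\sqrt{H'}\le H'+A^2t^2$, condition (C2) gives
\[
N_t\le k_0+n_0p'+2At\sqrt n\,e^{-t^2/4}+A^2t^2 .
\]
Under $(\theta,\sigma)$, each of the $k_0+q$ largest coordinates is counted with probability at least $1-e^{-t^2/2}$. Each other coordinate is counted with probability at least $p$. Let $H\ge0$ be the total excess of the latter probabilities over $p$. The variance is at most $2ne^{-t^2/2}+H$, so in the same way
\[
N_t\ge k_0+q+n_0p-(k_0+2q)e^{-t^2/2}-2At\sqrt{2n}\,e^{-t^2/4}-A^2t^2 .
\]
Together these give $q\le C(\tilde k+q)e^{-t^2/8}+2A^2t^2$. For $C_1$ large, the first term is at most $q/2$. Thus $q\le C\log n$, which contradicts $q>n^{1/4}$.

\textbf{(b)} Put $m=\lceil m_q\rceil$, so that $(\tilde k+q)e^{-m}\le q/8$. Put also $\tilde L=\log(e\tilde k/\sqrt n)\ge L$, and let $C_2$ be a large constant. If $\tilde L<C_2m$, then (b) follows from (a). Assume $\tilde L\ge C_2m$, and set
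\[
m'=\min\{m,\lceil\log(8n_0/q)\rceil\},\qquad h^{-2}=16m^2/L+m'\delta_+ .
\]
We amplify the Fej\'er kernel with the majority polynomial $H(y)=\P\{\mathrm{Bin}(2m-1,y)\ge m\}$. It satisfies $H(y)\le(4y)^m$ and $1-H(y)=H(1-y)$ on $[0,1]$. The absolute values of its coefficients sum to at most $9^m$. So $G=1-H(F_h)$ takes values in $[0,1]$ and satisfies
\[
G(x)\le(h^2x^2/3)^{m'}\quad\text{for all }x,\qquad G(x)\ge1-e^{-m}\quad\text{for }|x|\ge7/h .
\]
Apply \eqref{eq:comp} with $T=2mh\le\sqrt L/2$ and $\|g\|_\infty\le9^m/h$. Since $\sqrt n\le qe^{m+1-\tilde L}$, we get
\[
n|\E G(U)-\E G(U')|\le16Am9^me^{L/4}\sqrt n\le44Aq\,e^{5m-3\tilde L/4}\le q/4 .
\]
Next, $\E Z^{2m'}\le(m')^{m'}$ and $m'h^2\delta_+\le\min(1,L\delta_+)$. Therefore
\[
n_0\E G(\sqrt{\delta_+}Z)\le n_0\min(1,L\delta_+)e^{-m'}\le q/8,
\]
for either value of $m'$. It follows that $n\E G(U)\le k_0+3q/8$.

Suppose that $x_q\ge14/h$ and $x_q^2\ge8m\delta_-$. Then each of the $k_0+q$ largest coordinates has $\E G(\theta_i+\sqrt{\delta_-}Z)\ge1-2e^{-m}$. This gives $n\E G(U)\ge k_0+3q/4$, a contradiction. So $x_q^2\le196h^{-2}+8m\delta_-$, which implies (b).

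\textbf{(c)} Apply \eqref{eq:comp} to $f=1-F_{\sqrt L}$. We have $\eta(\sqrt L)\le C\eps$ and $\E f(U')\le\eps+L\delta_+/12$. Since $|U|\ge|X|$ with conditional probability at least $1/2$, we also have $\E f(U)\ge c\,\E\min(1,LX^2)$.
\end{proof}

\subsection{Large differences of variances}

The next lemma holds at any scale. Put $m=\lceil\log(8n/n_0)\rceil$.

\begin{lem}\label{lem:smooth}
Let $T>0$.
\begin{enumerate}
\item[(i)] If $\delta>0$, $T\sqrt\delta\ge21w$ and $\eta(T)\le n_1/(22n)$, then $x_1\le(21w+7m)/T$.
\item[(ii)] If $\delta<0$, $T\sqrt{|\delta|}\ge24$ and $\eta(T)\le n_0/(16n)$, then
\[
x_1^2\le\max\Big\{\frac{196m^2}{T^2},\ 4|\delta|\log\frac{144n^2}{n_0^2T^2|\delta|}\Big\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau=\sqrt{|\delta|}$, $z=n_0/n$ and $\eta=\eta(T)$. Let $\Psi=F_{T/2}F_{T/(2m)}^m$. Its spectral density is supported in $[-T,T]$ and bounded by $2/T$. Moreover $\Psi(0)=1$ and $0\le\Psi\le F_{T/2}$. For $|x|\ge7m/T$, we have $\Psi(x)\le e^{-m}F_{T/2}(x)$, and $e^{-m}\le z/8$.

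\textbf{(i)} Let $b=21w/T\le\tau$, and set $\Psi_b(x)=\frac T{4\pi}\int_{-b}^b\Psi(x-s)\,ds$. Then $\Psi_b\le1$ everywhere, and $\Psi_b(x)\le z/8$ for $|x|\ge b+7m/T$. Its spectral density is bounded by $b/\pi$.

The density $f$ of $U'$ is a mixture of normal densities of variance $\tau^2$. So $f(y+s)+f(y-s)\ge2e^{-s^2/(2\tau^2)}f(y)$ for all $y$ and $s$. Combined with \eqref{eq:comp}, this gives
\[
\E\Psi_b(U')\ge\frac{Tb}{2\pi\sqrt e}\,\E\Psi(U')\ge2w\Big(\frac{n_1}n-2\eta\Big).
\]
Using \eqref{eq:comp} again, $\E\Psi_b(X)\ge2z-11w\eta\ge3z/2$. Hence more than $n_0$ coordinates satisfy $|\theta_i|<b+7m/T$, which proves (i).

\textbf{(ii)} For every $x$, we have $\E\Psi(x+\tau Z)\le6/(\tau T)\le1/4$. Suppose $x_1\ge14m/T$. For $|x|\ge x_1$,
\[
\E\Psi(x+\tau Z)\le\frac z8+\frac6{\tau T}e^{-x_1^2/(8\tau^2)}.
\]
Fewer than $n_0$ coordinates have $|\theta_i|<x_1$. Therefore
\[
z\le\E\Psi(X')\le\E\Psi(U)+2\eta\le\frac z2+\frac6{\tau T}e^{-x_1^2/(8\tau^2)},
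\]
which proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prp:main}}

Take $\bar\sigma=1$, and evaluate the rates at $D=|\delta|$. For bounded $n$, \eqref{eq:crude} suffices. Let $n$ be large.

\paragraph{Case 1: $k_0\le n/2$ and $\Delta<\bar k\wedge(n_0/2)$.} Here $w<2$, so $j\le3$. We claim that $u\le12\eps$. This is trivial if $\eps\ge1/12$. Otherwise $j=1$ and $a=2\Delta/n_1\le5\eps\le1/2$, and the claim follows from \eqref{eq:u}.

By Lemma \ref{lem:var}, $|\delta|\le C/L$ and $\tilde k\le C\bar k$. Parts (a) and (b) of Lemma \ref{lem:ord} then give $x_q^2\le C\min(m_q,m_q^2/L)$. Summing over $q\le\Delta$ yields $d^2\le CR_0$.

\paragraph{Case 2: $k_0\le n/2$ and $\Delta\ge\bar k\wedge(n_0/2)$.} Here $\Delta\ge\bar k/2$, so $R_0\asymp\bar k/L$. By Lemmas \ref{lem:var} and \ref{lem:ord}(b), $x_q^2\le Cm_q^2(1/L+\delta_+)$. The terms $q\le\tilde k$ contribute at most
\[
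C\tilde k(1/L+\delta_+)\le C(\bar k/L+n\delta_+).
\]
For $q>\tilde k$, we get $x_q^2\le C\min(x_q^2,1/L)+C\delta_+$. By Lemma \ref{lem:ord}(c), these terms obey the same bound. Finally, $n\delta_+\le CR_1$ by Lemma \ref{lem:var}.

\paragraph{Case 3: $k_0>n/2$.} If $n_0\le n^{0.9}$, then \eqref{eq:crude} gives $d^2\le C\Delta\log n\le CR_0$. Assume $n_0>n^{0.9}$, and take $T=T_n$. Recall from Appendix \ref{app:facts} that $R_0\asymp\Delta\ell^2/L$, and note that $m\le C\ell$.
\begin{itemize}
\item Suppose $T\sqrt{|\delta|}\le42$. Then Lemma \ref{lem:ord}(b) gives $d^2\le CR_0$.
\item Suppose $\delta<0$ and $T\sqrt{|\delta|}>42$. Then Lemma \ref{lem:smooth}(ii) gives $d^2\le\Delta x_1^2\le C(R_0+R_2)$.
\item Suppose $\delta>0$ and $42<T\sqrt\delta\le21w$. Then $w>2$ and $\delta\le C\min(D,w^2/L)$. Lemma \ref{lem:ord}(b) gives $d^2\le CR_0+Cn_0\delta\le C(R_0+R_1)$.
\item Suppose $\delta>0$ and $T\sqrt\delta>21w$. Then $w\le T$, so $n_1/n\ge n^{-0.1}/T\ge22\eta(T)$. Lemma \ref{lem:smooth}(i) gives $d^2\le CR_0+C\Delta w^2/L$. The last term is at most $CR_0$ if $w<2$. If $w\ge2$, it is at most $CR_1$, because $w^2/L\le CD$.\qed
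\end{itemize}

\subsection{Proof of Proposition \ref{prp:free}}

Assume $n_1\ge1$, take $\sigma=1$, and write $S=\sigma'$. Proposition \ref{prp:main} covers $S\le S_0$ for any constant $S_0$. So let $S>S_0$, with $S_0\ge3$ large. Whenever we prove $S\le C\sqrt\omega$ below, it follows that $\omega\ge4$ and $w\ge2$. In that situation $n_0\le2\Delta$ and $n_0S^2\le CR_3$.

By (C4), there is a set $\mathcal I$ of $n_0$ zeros of $\theta'$ with $\sum_{\mathcal I}\xi_i'^2\le An_0$. By (C3) and Jensen's inequality, $\sum_{\mathcal I}\xi_i^2\le4n_0\log(An/n_0)$. On $\mathcal I$ we have $\theta_i=S\xi_i'-\xi_i$. Hence
\begin{equation}\label{eq:resid}
d^2\le Cn_0\big[S^2+\log(en/n_0)\big].
\end{equation}

\subsubsection*{Case 1: $n$ is large and $n_1\ge n^{0.9}$}

Here $\omega\asymp w^2/\log n$. Let $T=\min(T_n,n^{0.2}/S)$. Then $\eta(T)\le8An^{-0.175}\le n_1/(22n)$, so \eqref{eq:fejer} gives $T\sqrt\delta\le4n/n_1$. Since $\sqrt\delta\ge S/2$, this forces $T=T_n$.

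Suppose first that $T\sqrt\delta\ge21w$. Then $4n\ge21n_0$, so $k_0>n/2$. Lemma \ref{lem:smooth}(i) gives $d^2\le CR_0+C\Delta\omega$. The last term is at most $CR_3$ if $\omega\ge1$. Otherwise it is at most $CR_0$ if $w<2$, and at most $CR_1(1)$ if $w\ge2$.

Suppose now that $T\sqrt\delta<21w$, so that $S\le C\sqrt\omega$. If $\log^2(en/n_0)\le4L$, apply Lemma \ref{lem:ord}(b) to the data divided by $S$. It gives
\[
d^2\le CS^2\sum_{q\le n_0}\Big[\frac{\log^2(24n/q)}L+\log\frac{2n_0}q\Big]\le Cn_0S^2\le CR_3 .
\]
Otherwise $n/n_0\ge e^{2\sqrt L-1}\ge e\vee L$. Then $k_0>n/2$ and $R_2(1)\ge\Delta\log(1+n/n_0)$, and \eqref{eq:resid} concludes.

\subsubsection*{Case 2: $n$ is bounded or $n_1<n^{0.9}$}

Here $\Delta\log(en)\le CR_{\mathrm{free}}$. This comes from $R_0$ if $n$ is bounded or $n_0\le n^{0.95}$. It comes from $R_3$ otherwise, since then $w\ge n^{0.05}$.

\paragraph{Step 1. The candidate $(\theta',S)$ predicts many small observations.} Take the grid point $s\in(1/2,1]$. Condition (C6) holds at $s$ for both candidates. By (C4), some zero of $\theta$ has $Y_i^2\le A$, so $W_s(0)\ge e^{-2A}$. Then (C6) gives, in turn, $\Lambda'_s\ge c$, $W_s(0)\le C\Lambda_s'$ and $\Lambda_s\le C\Lambda'_s$.

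In \eqref{eq:W}, the Gaussian factor is $e^{-\beta t^2/2}$ with $\beta\le0.8$ for $(\theta,1)$. It is $e^{-\beta't^2/2}$ with $\beta'\ge0.9$ for $(\theta',S)$. Put $T^2=1+0.1\log n_1$, and integrate both versions of \eqref{eq:W} against $T^{-1}(1-|t|/T)_+e^{\beta t^2/2}$.

For $(\theta,1)$, the result is a weighted sum of values of $F_T$. Each zero of $\theta$ contributes at least $0.4$, so the sum is at least $0.4n_1$. For $(\theta',S)$, the result is at most $T^{-1}\Lambda'_s\int e^{-t^2/20}dt\le8\Lambda_s'/T$. By (C6), the two integrals differ by at most $Ce^{T+T^2/2}\Lambda_s'^{3/4}$. Thus
\[
0.4n_1\le8\Lambda_s'/T+Cn_1^{0.1}\Lambda_s'^{3/4},
\]
and therefore
\begin{equation}\label{eq:local}
\Lambda'_s\ge c_1n_1\sqrt{\log(en_1)} .
\end{equation}

\paragraph{Step 2. Counting.} Let $r=C_3(\sqrt\omega+\sqrt{\log(en)})$ with $C_3$ large. If $x_1\le2r$, then $d^2\le4\Delta r^2\le CR_{\mathrm{free}}$. So suppose $x_1>2r$. By (C3), $\max_i|\xi_i|\le r$. Hence fewer than $n_0$ observations satisfy $|Y_i|<r$.

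Let $\Gamma(t)$ be the expectation of $n-N_t$ under $(\theta',S)$. By (C5), $\Gamma(r)\le An_0$. The derivative $\Gamma'(t)$ is $e^{-t^2/(2S^2)}$ times a positive combination of the increasing functions $\cosh(\theta'_it/S^2)$. With $b=r\wedge S$, it follows that $\Gamma(t)\le2(t/b)\Gamma(r)$ for all $t\le r$. Consequently
\[
\Lambda'_s=\int_0^\infty\Gamma(t)\,\frac t{s^2}\,e^{-t^2/(2s^2)}dt\le\frac{3An_0}b+ne^{-r^2/2}\le\frac{3An_0}b+\frac{c_1}2 .
\]
Comparing with \eqref{eq:local} gives $b\le(6A/c_1)\sqrt\omega$. For $C_3>6A/c_1$, this excludes $b=r$. So $S=b\le C\sqrt\omega$, and \eqref{eq:resid} gives $d^2\le C(R_3+\Delta\log(en))\le CR_{\mathrm{free}}$.\qed

\end{document}
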